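# The Berry–Esseen theorem under third moments for nonlinear functions of independent variables and of Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen inequality of Lyapunov type for an arbitrary function of independent random variables. It involves only the $r$-th moments of first and second differences, $2<r\le3$, and it reduces to the classical inequality for sums. We also prove a version for Poisson functionals. Earlier second-order Poincaré inequalities needed fourth moments to reach the rate $n^{-1/2}$. As consequences, we answer a question of Trauthwein in Kolmogorov distance and obtain the Lyapunov bound for Bernoulli random fields. We also determine the exact Kolmogorov rate for the heavy-tailed moving averages of Basse-O'Connor, Podolskij and Thäle.

## 1. Introduction

For $F\in L^2$ with variance $\sigma^2>0$, write
$$d_K(F)=\sup_z\big|P\big((F-EF)/\sigma\le z\big)-\Phi(z)\big|,$$
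and let $d_W(F)$ be the corresponding Wasserstein distance. For a sum of independent centred variables, the Berry–Esseen theorem states that
$$d_K\Big(\sum_kX_k\Big)\le C\sigma^{-r}\sum_kE|X_k|^r,\qquad 2<r\le3. \tag{1.1}$$
In the identically distributed case the rate is $n^{1-r/2}$. We extend (1.1) from sums to arbitrary functions.

### 1.1 Previous results

Second-order Poincaré inequalities bound the distance to the normal law by moments of first and second differences of $F$. For functions of independent variables, difference bounds were developed by Chatterjee [3], Lachièze-Rey and Peccati [10], and Privault and Serafin [14]. For Poisson functionals the basic result is due to Last, Peccati and Schulte [12], recently sharpened by Trauthwein and Yukich [17]. All of these need at least fourth moments to give $n^{-1/2}$.

Below fourth moments, the best general result I know is Trauthwein's [16]. It gives the rate $n^{2/q-1}$ from $q$-th moments, $2<q\le4$, so third moments give $n^{-1/3}$. She leaves open whether this speed is optimal [16, §1.2].

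The rate $n^{-1/2}$ under third moments was known for special structures. These include nearly linear statistics [6, 18], locally dependent sums [5], and weakly dependent time series [8, 9].

Basse-O'Connor, Podolskij and Thäle [1] studied smooth functionals of moving averages with tail index $\beta$ and kernel decay $x^{-\alpha}$. They proved $d_K=O(n^{(2-\alpha\beta)/4})$ for $2<\alpha\beta<4$, and $d_K=O(n^{-1/2})$ for $\alpha\beta>4$. They also proved $d_W=O(\rho_n)$, where
$$\rho_n=\begin{cases}n^{1-\alpha\beta/2},&2<\alpha\beta<3,\\ n^{-1/2}\log n,&\alpha\beta=3,\\ n^{-1/2},&\alpha\beta>3.\end{cases}$$
They gave no lower bounds.

### 1.2 The general inequalities

Let $\xi=(\xi_i)$ be a finite or countable family of independent random elements, and let $\xi'$ be an independent copy. Let $\Delta_iF$ be the change in $F=F(\xi)$ when $\xi_i$ is replaced by $\xi_i'$.

**Theorem 1.** *Let $F\in L^2$ have variance $\sigma^2>0$, and let $2<r\le3$. Put $a_i=\|\Delta_iF\|_r$, $b_{ik}=\|\Delta_k\Delta_iF\|_r$ for $i\ne k$, and $b_{kk}=a_k$. Then, with an absolute constant $C$,*
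$$d_K(F)\le\frac C{\sigma^r}\sum_k\Big(\sum_ia_i\,b_{ik}\Big)^{r/2}.$$

For a sum, $b_{ik}=0$ when $i\neq k$, and we recover (1.1).

Now let $\eta$ be a Poisson process on a $\sigma$-finite space $(\mathbb X,\lambda)$, and let $D_xF=F(\eta+\delta_x)-F(\eta)$. For $q>2$ put
$$a_x=\|D_xF\|_q,\qquad b_{xy}=\|D_yD_xF\|_q,\qquad c_{xy}=(a_x+b_{xy})b_{xy},$$
$$\mathcal L_{q,r}=\int a_y^r\,\lambda(dy)+\int\Big(\int c_{xy}\,\lambda(dx)\Big)^{r/2}\lambda(dy)+\iint c_{xy}^{r/2}\,\lambda(dx)\lambda(dy).$$

**Theorem 2.** *Let $F=F(\eta)\in L^2$ have variance $\sigma^2>0$ and satisfy $\int E(D_xF)^2\lambda(dx)<\infty$. If $2<r\le3$ and $q>r$, then*
$$d_K(F)\le C_{q,r}\,\sigma^{-r}\mathcal L_{q,r}.$$

In this notation, the Kolmogorov bound of [16, Theorem 3.4] is of order $(\sigma^{-q}\mathcal L_{q,q})^{2/q}$ plus one further term. Theorem 2 removes the power $2/q$, at the price of an arbitrarily small loss in the moment exponent.

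**Corollary 3.** *Let $F_n$ be square-integrable Poisson functionals with $\lambda_n(\mathbb X_n)=O(n)$, $\operatorname{Var}F_n\ge cn$ for some $c>0$, and $\mathcal L_{q,q}=O(n)$. If $q>3$, then $d_K(F_n)=O(n^{-1/2})$. If $2<q\le3$, then $d_K(F_n)=O(n^{1-q/2+\varepsilon})$ for every $\varepsilon>0$.*

Thus the Kolmogorov speed $n^{2/q-1}$ is not optimal for any $q\in(2,4)$. The new exponents are those of independent sums.

### 1.3 Applications

Let $L$ be a two-sided Lévy process without Gaussian part, with Lévy measure $\nu$. Let $g$ vanish on $(-\infty,0]$, and suppose that $X_t=\int g(t-s)\,dL_s$ is well defined. Assume that, for some $0<\beta<2$ and $\alpha>2/\beta$,
$$\nu(du)\le C|u|^{-1-\beta}du,\qquad\int_j^{j+1}|g(x)|^\beta dx\le C(1+j)^{-\alpha\beta}\quad(j\ge0). \tag{1.2}$$
The assumptions of [1] imply (1.2). For $f\in C^2$ with $f,f',f''$ bounded, put $S_n=n^{-1/2}\sum_{t=1}^nf(X_t)$ and $\sigma_n^2=\operatorname{Var}S_n$.

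**Theorem 4.** *Assume (1.2) and $\liminf\sigma_n>0$.*

*(a) We have $d_K(S_n)=O(\rho_n)$.*

*(b) Suppose also that $L$ is symmetric $\beta$-stable and $g(x)\sim c_0x^{-\alpha}$ as $x\to\infty$, with $c_0\neq0$. Put*
$$\bar f(y)=Ef(X_0+y)-Ef(X_0),\qquad J_\pm=\int_0^\infty\bar f(\pm c_0y^{-\alpha})\,dy.$$
*Then $\min\{d_K(S_n),d_W(S_n)\}\ge c\rho_n$ for some $c>0$ and all large $n$, in each of these cases:*

- *(i) $2<\alpha\beta<3$ and $(J_+,J_-)\ne(0,0)$;*
- *(ii) $2<\alpha\beta\le3$ and $f=\cos$, in which case $\liminf\sigma_n>0$ holds automatically.*

So $\alpha\beta>3$ is the exact threshold for the rate $n^{-1/2}$. The logarithm at $\alpha\beta=3$ is necessary, and the slower Wasserstein rates of [1] are optimal.

For example, take symmetric linear fractional stable noise with $0<H<1-1/\beta$. For the real part of its empirical characteristic function, $d_K\asymp n^{(1-\beta(1-H))/2}$. This is the square of the bound in [1].

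**Corollary 5.** *Let $X_t$, $t\in\mathbb Z^d$, be square-integrable functions of independent variables $(\xi_i)_{i\in\mathbb Z^d}$. Suppose that $\|\Delta_iX_t\|_r\le\delta(t-i)$ for some $2<r\le3$, and put $\Lambda=\sum_{i,j}\min\{\delta(i),\delta(j)\}$. Every finite sum $F=\sum_tw_tX_t$ with variance $\sigma^2>0$ satisfies*
$$d_K(F)\le C\Lambda^r\sigma^{-r}\sum_t|w_t|^r .$$

Here $\Lambda<\infty$ whenever $\sum_j(1+|j|)^d\delta(j)<\infty$. Under polynomial decay, $m$-dependent approximation had given slower rates for such fields [7]. For stationary unweighted sums with $d=1$ and $r=3$, Jirak [9] obtains the sharp weight $|j|^{1/2}$, which Corollary 5 does not recover.

### 1.4 Method

Stein's method bounds $d_K(F)$ by covariances of $1_{\{F\le z\}}$ with two quadratic expressions $G$ in the differences of $F$. For this step we use the monotonicity argument of Shao and Zhang [15], which was brought to the Poisson space in [11, 16].

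The usual next step bounds each covariance by $E|G-EG|$. With only third moments, this quantity can be almost as large as $n^{-1/3}$, even for an i.i.d. sum.

We keep the covariance instead. We reveal the input in stages, leaving expected variance at least $2^{-m}$ after stage $m$. Given the revealed part, the conditional expectation of the indicator is a smooth Gaussian expression plus an error bounded by a conditional Kolmogorov distance. This leads to $K\le CK^{1/3}$ for the best constant $K$ in these conditional bounds. Closing an inequality for an unknown best constant is in the spirit of Bolthausen [2].

## 2. One inequality for both models

We write $\omega$ for the random input and treat two models together.

**Model I.** Here $\omega=(\xi_1,\dots,\xi_n)$. Let $\mathbb X$ be the set of pairs $x=(i,y)$ with $y$ in the state space of $\xi_i$, and let $\lambda=\frac12\sum_i\delta_i\otimes\operatorname{Law}(\xi_i)$. The map $T_x$ replaces $\xi_i$ by $y$. The *time* of $x$ is $\tau(x)=i$. The *admissible* sets are the unions of fibres $\{\tau=i\}$; we identify them with sets of indices.

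**Model II.** Here $\omega=\eta$, realised as a proper point process. Give each point an independent uniform mark in $[0,1]$, and keep the names $\eta,\mathbb X,\lambda$ for the marked objects. This changes none of the quantities in Theorem 2. Let $T_x\eta=\eta+\delta_x$, and let $\tau(x)$ be the mark of $x$. All measurable sets are admissible.

In both models put $D_xG=G\circ T_x-G$, which is well defined $P\otimes\lambda$-almost everywhere. For admissible $B$, let $E_B$ integrate out the part of $\omega$ in $B$, keeping the rest fixed. Put
$$\operatorname{Cov}_B(U,G)=E_B[UG]-E_BU\,E_BG,\qquad\Pi_x^B=E_{B\cap\{\tau>\tau(x)\}}.$$
We use two standard facts. First, for $G\in L^1$,
$$D_xE_BG=1_{\{x\notin B\}}E_BD_xG. \tag{2.1}$$
Second, if $U,G\in L^2$ and $D_xU,D_xG\in L^1$ for almost every $x$, then
$$\operatorname{Cov}_B(U,G)=E_B\int_B(\Pi^B_xD_xU)(\Pi^B_xD_xG)\,\lambda(dx). \tag{2.2}$$
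In Model I, (2.2) is the orthogonality of martingale differences. In Model II it is the covariance identity of Last and Penrose [13, Theorem 1.5], applied to $\eta|_B$.

Fix $F\in L^2$ with $\int E(D_xF)^2\lambda(dx)<\infty$. Define
$$V_B=\operatorname{Cov}_B(F,F),\qquad\Gamma_B=\int_BD_xF\;\Pi_x^BD_xF\,\lambda(dx),\qquad u_x^B=D_xF\,|\Pi_x^BD_xF|,$$
$$\Theta_B=\begin{cases}-2\int_Bu_x^B\,\lambda(dx)&\text{in Model I},\\[2pt] \int_Bu_x^B(\eta-\delta_x)\,\eta(dx)-\int_Bu_x^B\,\lambda(dx)&\text{in Model II}.\end{cases}$$
Both $\Gamma_B$ and $\Theta_B$ are integrable. For bounded $H$,
$$E_B\Gamma_B=V_B,\qquad E_B\int_BD_xH\;u_x^B\,\lambda(dx)=E_B[H\Theta_B]. \tag{2.3}$$
The first identity is (2.2). In Model I the second holds because exchanging $\xi_i$ and $y$ preserves the measure and reverses the sign of $u^B_{(i,y)}$. In Model II it is the Mecke formula. Taking $H=1$ gives $E_B\Theta_B=0$.

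Finally, let
$$\varphi(t)=\sup_{|u|\le1}\Big(ut-\frac{|u|^3}3\Big)=\begin{cases}\frac23|t|^{3/2},&|t|\le1,\\ |t|-\frac13,&|t|\ge1.\end{cases}$$
This function is even and convex, and
$$\tfrac23\min(|t|,|t|^{3/2})\le\varphi(t)\le\min(|t|,|t|^{3/2}).$$
In particular $\varphi(t)\le|t|^p$ for $1\le p\le3/2$, and $\varphi(s+t)\le C(\varphi(s)+\varphi(t))$.

All our upper bounds follow from the next result.

**Theorem 6.** *Let $F$ be as above, with $\operatorname{Var}F=1$. Suppose that a finite measure $\mu$ on the admissible sets satisfies*
$$\int_AE\Big[\varphi\big((D_xF)^2\big)+\varphi(D_x\Gamma_B)+\varphi(D_x\Theta_B)\Big]\lambda(dx)\le\mu(A) \tag{2.4}$$
*for all admissible $A$ and $B$. Then $d_K(F)\le C\mu(\mathbb X)$, with an absolute constant $C$.*

## 3. Proof of Theorem 6

All constants in this section are absolute.

**Lemma 7.** *Let $G\in L^1$, $0\le U\le1$ and $0<\theta\le1$. Then*
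$$|\operatorname{Cov}_B(U,G)|\le E_B\int_B\big[\theta^2|D_xU|^3+\theta^{-1}\varphi(D_xG)\big]\lambda(dx), \tag{3.1}$$
$$E\varphi(G-E_BG)\le5\int_BE\varphi(D_xG)\,\lambda(dx). \tag{3.2}$$

*Proof.* The definition of $\varphi$, applied with $\pm\theta u$, gives
$$|ut|\le\theta^2|u|^3+\theta^{-1}\varphi(t)\qquad(|u|\le1). \tag{3.3}$$
For bounded $G$, (3.1) follows from (2.2), (3.3) and Jensen's inequality. Truncating $G$ does not increase $|D_xG|$, so (3.1) extends to $G\in L^1$.

For (3.2), put $H=G-E_BG$ and $U=(1+\varphi'(H))/2$. For $x\in B$ we have $D_xH=D_xG$. Since $|\varphi'(s)-\varphi'(t)|\le2\min(1,|s-t|^{1/2})$, it follows that $|D_xU|^3\le\frac32\varphi(D_xG)$. By convexity,
$$E\varphi(H)\le E[H\varphi'(H)]=2E\operatorname{Cov}_B(U,G).$$
Now apply (3.1) with $\theta=1$. ∎

Write $I_z=1_{\{F\le z\}}$.

**Lemma 8.** *Almost surely on $\{V_B>0\}$,*
$$\sup_z\Big|E_BI_z-\Phi\Big(\frac{z-E_BF}{\sqrt{V_B}}\Big)\Big|\le\frac3{V_B}\sum_{G\in\{\Gamma_B,\Theta_B\}}\sup_z|\operatorname{Cov}_B(I_z,G)|.$$

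*Proof.* Fix the input outside $B$ and drop $B$ from the notation. Both $\Gamma$ and $\Theta$ are homogeneous of degree two in $F$, and they are unchanged when a constant is added to $F$. So we may assume $EF=0$ and $V=1$.

Let $f$ be the bounded solution of $f'(w)=wf(w)+1_{\{w\le z\}}-\Phi(z)$. By [4, Lemma 2.3], the function $wf(w)$ is increasing, $|wf(w)|\le1$, and $|f'|\le1$. Put $h(w)=wf(w)+1_{\{w>z\}}$. Then $h$ is increasing and $|f'(s)-f'(t)|\le|h(s)-h(t)|$. Hence
$$|f(w+d)-f(w)-f'(w)d|\le d\,\big(h(w+d)-h(w)\big).$$
By (2.2), $E[Ff(F)]=E\int D_xf(F)\,\Pi_xD_xF\,\lambda(dx)$. Therefore, by (2.3),
$$\big|E[Ff(F)]-E[f'(F)\Gamma]\big|\le E\int D_xh(F)\,u_x\,\lambda(dx)=E[h(F)\Theta].$$
Since $E\Gamma=1$ and $E\Theta=0$, we obtain
$$|P(F\le z)-\Phi(z)|\le|\operatorname{Cov}(f'(F),\Gamma)|+|\operatorname{Cov}(h(F),\Theta)|.$$
The functions $f'$ and $h$ are left-continuous with total variation at most $3$. So each is a constant plus $\int1_{\{w\le y\}}\pi(dy)$, for a signed measure $\pi$ of total variation at most $3$. The lemma follows. ∎

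Put $\gamma=\mu(\mathbb X)$, which is positive because $F$ is not constant. We may assume $\gamma\le1/3$. Let $s_m=2^{-m}$, and choose the integer $M\ge0$ with
$$2\gamma^{2/3}\le s_M<4\gamma^{2/3}.$$

**Lemma 9.** *There are admissible sets $\mathbb X=B_0\supset B_1\supset\dots\supset B_M$ such that $EV_{B_m}\ge s_m$ and $\mu(B_m)\le2\gamma s_m$.*

*Proof.* By (2.2),
$$v(B)=\int_BE(\Pi_x^{\mathbb X}D_xF)^2\lambda(dx)$$
is a probability measure. Since $\Pi_x^{\mathbb X}=\Pi_x^{\mathbb X}\Pi_x^B$, Jensen's inequality and (2.2) give $EV_B\ge v(B)$.

In Model II, split $B_{m-1}$ at a suitable time into two parts of equal $v$-measure. Let $B_m$ be the part with the smaller $\mu$-measure.

In Model I, Jensen's inequality and (2.4) give $\varphi(E(\Delta_iF)^2)\le2\gamma\le\varphi(1)$. Thus
$$v(\{i\})\le\tfrac12E(\Delta_iF)^2\le\tfrac12(3\gamma)^{2/3}\le s_M.$$
List the indices in increasing order of $\mu(\{i\})/v(\{i\})$, putting those with $v(\{i\})=0$ last. For $m\ge1$, let $B_m$ be the shortest initial segment of this list with $v(B_m)\ge s_m$. Then $v(B_m)\le2s_m$, and the ordering gives $\mu(B_m)\le\gamma v(B_m)$. ∎

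Write $E_m=E_{B_m}$ and $V_m=V_{B_m}$, and let $E_{M+1}$ be the identity. The operators $E_m$ are conditional expectations along an increasing filtration. For $0\le m\le M$ define
$$U_m(z)=\Phi\Big(\frac{z-E_mF}{\sqrt{\max(V_m,s_m/2)}}\Big),\qquad e_m=\sup_z|E_mI_z-U_m(z)|\le1.$$
Then $e_0=d_K(F)$. Let $K$ be the smallest number in $[1,\infty)$ such that
$$Ee_m\le K\gamma s_m^{-3/2}\qquad(0\le m\le M). \tag{3.4}$$
It is finite, and it suffices to prove $K\le C$.

**Step 1: the conditional variance is rarely small.** We have $V_m=E_m\Gamma_{B_m}$. By Jensen's inequality and (3.2), $E\varphi(V_m-EV_m)\le5\gamma$. Since $EV_m\ge s_m$, Markov's inequality gives
$$P(V_m<s_m/2)\le C\gamma s_m^{-3/2}. \tag{3.5}$$

**Step 2: the differences of $U_m(z)$ are small.** Uniformly in $z$, the variable $U_m(z)$ is a Lipschitz function of $E_mF$ and $V_m$, with constants $Cs_m^{-1/2}$ and $Cs_m^{-1}$. It takes values in $[0,1]$. Also, $\min(1,t/s)^{3/2}\le\frac32s^{-3/2}\varphi(t)$ for $t\ge0$ and $0<s\le1$. Therefore
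$$|D_xU_m(z)|^3\le W_{m,x}:=Cs_m^{-3/2}\big[\varphi\big((D_xE_mF)^2\big)+\varphi(D_xV_m)\big].$$
The function $t\mapsto\varphi(t^2)$ is convex. So (2.1), Jensen's inequality and (2.4) give
$$E\int W_{m,x}\,\lambda(dx)\le C\gamma s_m^{-3/2}. \tag{3.6}$$

**Step 3: the covariances.** Fix $j\le M$ and $G\in\{\Gamma_{B_j},\Theta_{B_j}\}$. For $j<m\le M+1$, put $H_m=E_mG-E_{m-1}G$. Then
$$\operatorname{Cov}_{B_j}(I_z,G)=\sum_{m=j+1}^{M+1}E_j[I_zH_m].$$
Since $H_m=E_m(G-E_{m-1}G)$, Jensen's inequality and (3.2) give
$$E\varphi(H_m)\le5\mu(B_{m-1})\le20\gamma s_m. \tag{3.7}$$
For $m\le M$ we have
$$E_j[I_zH_m]=E_j\big[(E_mI_z-U_m(z))H_m\big]+E_j\operatorname{Cov}_{B_{m-1}}(U_m(z),G).$$
Apply (3.3) to the first term and (3.1) to the second. Using $e_m^3\le e_m$, we get, for any $\theta\in(0,1]$,
$$|E_j[I_zH_m]|\le E_j\Big[\theta^2e_m+\theta^{-1}\varphi(H_m)+\int_{B_{m-1}}\big(\theta^2W_{m,x}+\theta^{-1}\varphi(D_xG)\big)\lambda(dx)\Big].$$
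The right side does not depend on $z$, and by right-continuity it suffices to consider rational $z$. Hence (3.4), (3.6), (3.7) and (2.4) imply
$$E\sup_z|E_j[I_zH_m]|\le C\gamma\big(\theta^2Ks_m^{-3/2}+\theta^{-1}s_m\big). \tag{3.8}$$
This also holds for $m=M+1$. Indeed, $|I_zH_{M+1}|\le\theta^2+\theta^{-1}\varphi(H_{M+1})$, and $1\le C\gamma s_{M+1}^{-3/2}$ by the choice of $M$.

Choose $\theta=K^{-1/3}s_m^{5/6}\le1$. Both terms in the bracket in (3.8) then equal $K^{1/3}s_m^{1/6}$. Summing over $m$ gives
$$E\sup_z|\operatorname{Cov}_{B_j}(I_z,G)|\le C\gamma K^{1/3}. \tag{3.9}$$

**Step 4: conclusion.** Use Lemma 8 on $\{V_j\ge s_j/2\}$, and use $e_j\le1$ on the complement. By (3.5) and (3.9),
$$Ee_j\le C\gamma s_j^{-3/2}+C\gamma K^{1/3}s_j^{-1}\le CK^{1/3}\gamma s_j^{-3/2}\qquad(0\le j\le M).$$
By the minimality of $K$, we have $K\le\max(1,CK^{1/3})$. Thus $K$ is bounded by an absolute constant, and $d_K(F)=e_0\le K\gamma$. ∎

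## 4. Proofs of Theorems 1 and 2 and the corollaries

In the proofs of the two theorems we may assume that $\sigma=1$ and that the right side is finite. Put $p=r/2$, so that $\varphi(t)\le|t|^p$.

**Proof of Theorem 1.** Replacing $F$ by $E[F\mid\xi_1,\dots,\xi_n]$ does not increase any $a_i$ or $b_{ik}$, and these variables converge to $F$ in $L^2$. So it suffices to treat Model I.

Let $E_i'$ integrate out $\xi_i'$. Each $G\in\{\Gamma_B,\Theta_B\}$ equals $\sum_{i\in B}G_i$, where, respectively,
$$G_i=\tfrac12E_i'\big[\Delta_iF\;\Pi^B_i\Delta_iF\big]\qquad\text{or}\qquad G_i=-E_i'\big[\Delta_iF\,|\Pi^B_i\Delta_iF|\big]. \tag{4.1}$$
By the Cauchy–Schwarz and Jensen inequalities, $\|\Delta_kG_k\|_p\le2\|G_k\|_p\le2a_k^2$.

For $i\ne k$, (2.1) shows that $\Delta_k\Pi_i^B\Delta_iF$ is either $0$ or $\Pi_i^B\Delta_k\Delta_iF$. Moreover,
$$|\Delta_k(YY')|\le|\Delta_kY|\,|Y'+\Delta_kY'|+|Y|\,|\Delta_kY'|,\qquad\big|\Delta_k|Y|\big|\le|\Delta_kY|, \tag{4.2}$$
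and $Y'+\Delta_kY'$ has the law of $Y'$. Hence $\|\Delta_kG_i\|_p\le2a_ib_{ik}$.

It follows that $\|\Delta_kG\|_p\le2\sum_ia_ib_{ik}$. Also $\|(\Delta_kF)^2\|_p=a_k^2\le\sum_ia_ib_{ik}$. So (2.4) holds with $\mu(\{k\})=C(\sum_ia_ib_{ik})^p$, and Theorem 6 applies. ∎

The next lemma is the only place where $q>r$ is needed.

**Lemma 10.** *Let $1<p<s$. Let $w_x(\eta)\ge0$ be jointly measurable, with $\|w_x\|_s\le c_x$. Then*
$$E\Big(\int w_x(\eta-\delta_x)\,\eta(dx)\Big)^p\le C_{p,s}\Big[\Big(\int c\,d\lambda\Big)^p+\int c^p\,d\lambda\Big].$$

*Proof.* By homogeneity assume $\int c\,d\lambda=1$, and restrict all integrals to $\{c>0\}$. Put $\ell_x=\min(1,c_x)$ and $Y=\int\ell\,d\eta$. Then $Ee^Y=\exp\int(e^\ell-1)\,d\lambda\le e^{e-1}$.

By Hölder's inequality, the $p$-th power in the lemma is at most
$$Y^{p-1}\int\ell_x^{1-p}w_x(\eta-\delta_x)^p\,\eta(dx).$$
By the Mecke formula and Hölder's inequality again, its expectation is at most
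$$\int\ell_x^{1-p}E\big[w_x^p(1+Y)^{p-1}\big]\lambda(dx)\le C_{p,s}\int\ell_x^{1-p}c_x^p\,\lambda(dx)\le C_{p,s}\int(c+c^p)\,d\lambda.\qquad∎$$

**Proof of Theorem 2.** The rule $D(YY')=Y'\,DY+Y\,DY'+DY\,DY'$ and (2.1) give
$$\|D_y(D_xF\;\Pi_x^BD_xF)\|_{q/2}\le2c_{xy},\qquad\|D_yu_x^B\|_{q/2}\le2c_{xy}.$$
By Minkowski's inequality, $\|D_y\Gamma_B\|_p\le2\int c_{xy}\lambda(dx)$. Furthermore,
$$D_y\Theta_B=1_B(y)\,u_y^B+\int_B(D_yu_x^B)(\eta-\delta_x)\,\eta(dx)-\int_BD_yu_x^B\,\lambda(dx).$$
The first term has $L^p$ norm at most $a_y^2$. Apply Lemma 10 with $s=q/2$ to the second term, and Minkowski's inequality to the third. Then (2.4) holds with
$$\mu(dy)=C_{q,r}\Big[a_y^r+\Big(\int c_{xy}\lambda(dx)\Big)^p+\int c_{xy}^p\,\lambda(dx)\Big]\lambda(dy),$$
and Theorem 6 applies. ∎

**Proof of Corollary 3.** Let $2<r\le3$ with $r<q$. For $t\ge0$ we have $t^{r/2}\le t+t^{q/2}$ and $t\le1+t^{q/2}$. These give
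$$\mathcal L_{q,r}\le C\big(\lambda_n(\mathbb X_n)+\mathcal L_{q,q}\big)=O(n),$$
and also $\int E(D_xF_n)^2\,d\lambda_n<\infty$. Theorem 2 yields $d_K(F_n)=O(n^{1-r/2})$. ∎

**Proof of Corollary 5.** For all $i$ and $k$,
$$a_i\le\sum_j\delta(j)|w_{i+j}|,\qquad b_{ik}\le2\sum_t|w_t|\min\{\delta(t-i),\delta(t-k)\}.$$
Hence
$$\sum_ia_ib_{ik}\le2\sum_{j,l,m}\delta(j)\min\{\delta(l),\delta(m)\}\,|w_{k+m}|\,|w_{k+m-l+j}|.$$
Note that $\sum_j\delta(j)\le\Lambda$. By the Minkowski and Cauchy–Schwarz inequalities, the $\ell^{r/2}$ norm of the right side, as a function of $k$, is at most $2\Lambda^2\|w\|_{\ell^r}^2$. Apply Theorem 1. ∎

## 5. Heavy-tailed moving averages

Put $\kappa=\alpha\beta>2$ and $\psi(x)=\min(x^2,x^3)$ for $x\geq 0$. Constants may now depend on $L$, $g$ and $f$, but not on $n$. The index $t$ ranges over $1,\dots,n$, and $i,k$ range over the integers $\le n$. By (1.2), for $t\ge k$,
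$$\int_{k-1}^k\int\min\big(1,u^2g(t-s)^2\big)\,\nu(du)\,ds\le C(1+t-k)^{-\kappa}. \tag{5.1}$$
The left side vanishes for $t<k$.

**Lemma 11.** *Let $(\Omega_k,Q_k)$ be $\sigma$-finite measure spaces. Let $m_{t,k}:\Omega_k\to[0,1]$ vanish for $t<k$ and satisfy $\|m_{t,k}\|_2\le C(1+t-k)^{-\kappa/2}$ for $t\ge k$. Put $N_k=\sum_tm_{t,k}$ and $w_k=\sum_t\|m_{t,k}\|_2$. Then*
$$\|N_k\|_2\le w_k\le C,\qquad\sum_kw_k\le Cn,\qquad Q_k(N_k>R)\le C\min(R^{-2},R^{-\kappa}),$$
$$\sum_k\int\psi(N_k/\sqrt n)\,dQ_k\le C\rho_n\qquad(n\ge2).$$

*Proof.* The first two bounds hold because $\kappa/2>1$. Chebyshev's inequality gives the tail bound $CR^{-2}$.

Let $R\ge2$. The terms with $t-k<\lfloor R/2\rfloor$ contribute at most $R/2$ to $N_k$. The sum of the other terms has $L^2$ norm at most $CR^{1-\kappa/2}$. Chebyshev's inequality now gives the tail bound $CR^{-\kappa}$.

Consequently,
$$\int\psi(N_k/\sqrt n)\,dQ_k\le\frac C{n^{3/2}}\Big(1+\int_1^{\sqrt n}R^{2-\kappa}dR\Big)+\frac Cn\int_{\sqrt n}^\infty R^{1-\kappa}dR\le\frac{C\rho_n}n.$$
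Use this for $|k|\le n$. For $k<-n$ the integral is at most $w_k^2/n\le Cn|k|^{-\kappa}$. These terms sum to at most $Cn^{2-\kappa}\le C\rho_n$. ∎

### 5.1 Proof of Theorem 4(a)

Define independent vectors $\xi_k\in\mathbb R^n$ by $\xi_k(t)=\int_{k-1}^kg(t-s)\,dL_s$. Then $X_t=\sum_k\xi_k(t)$. Put
$$m_{t,k}=\min(1,|\xi_k(t)-\xi_k'(t)|).$$
We have $\min(1,y^2)\le C\int_0^1(1-\cos\theta y)\,d\theta$. By the Lévy–Khintchine formula and (5.1), it follows that $Em_{t,k}^2\le C(1+t-k)^{-\kappa}$ for $t\ge k$. So Lemma 11 applies.

Let $F=S_n/\sigma_n$. Since $f,f',f''$ are bounded,
$$|\Delta_kF|\le\frac C{\sqrt n}N_k,\qquad|\Delta_k\Delta_iF|\le\frac C{\sqrt n}\sum_tm_{t,i}\,m_{t,k}\quad(i\ne k). \tag{5.2}$$
The right sides depend only on the resampled coordinates and their copies. These bounds therefore survive integration over any other coordinates. As in the proof of Theorem 1, we may assume that there are finitely many coordinates.

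Let $G=\sum_{i\in B}G_i$ be as in (4.1), and put $G_i=0$ for $i\notin B$. By (5.2), $|G_k|\le Cn^{-1}E_k'N_k^2$. Jensen's inequality gives
$$E\varphi\big((\Delta_kF)^2\big)+E\varphi(\Delta_kG_k)\le CE\psi(N_k/\sqrt n). \tag{5.3}$$
By (4.2) and (5.2),
$$\sum_{i\ne k}|\Delta_kG_i|\le\frac Cn\sum_tm_{t,k}\sum_{i\ne k}Y_{t,i},\qquad Y_{t,i}=E_i'[N_im_{t,i}]. \tag{5.4}$$

Put $p=\min(\kappa,3)/2$. We claim that $\|\sum_iY_{t,i}\|_p\le C$.

For fixed $t$, the $Y_{t,i}$ are independent and nonnegative. The function $y^{p-1}$ is subadditive and concave. Therefore
$$E\Big(\sum_iY_{t,i}\Big)^p\le\sum_iE\Big[Y_{t,i}\Big(Y_{t,i}^{p-1}+\Big(\sum_{j\ne i}Y_{t,j}\Big)^{p-1}\Big)\Big]\le\sum_iEY_{t,i}^p+\Big(\sum_iEY_{t,i}\Big)^p.$$
The last sum is at most $\sum_i\|N_i\|_2\|m_{t,i}\|_2\le C$.

For the other sum, choose $s\in(2,2p)$ so close to $2p$ that $\kappa(1-p/s)>1$. This is possible because $\kappa/2>1$. Since $s<\kappa$, Lemma 11 gives $\|N_i\|_s\le C$. Since $ps/(s-p)\ge2$ and $m_{t,i}\le1$, Hölder's inequality gives, for $i\le t$,
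$$EY_{t,i}^p\le\|N_i\|_s^p\,(Em_{t,i}^2)^{1-p/s}\le C(1+t-i)^{-\kappa(1-p/s)}.$$
This is summable in $i$, and the claim follows.

In (5.4), the factor $m_{t,k}$ is independent of the inner sum. So the left side of (5.4) has $L^p$ norm at most $Cw_k/n$. Together with (5.3), this verifies (2.4) with
$$\mu(\{k\})=CE\psi(N_k/\sqrt n)+C(w_k/n)^p.$$
By Lemma 11, the total mass is at most $C\rho_n+Cn^{1-p}\le C\rho_n$. Theorem 6 completes the proof. ∎

### 5.2 Proof of Theorem 4(b)

Now $2<\kappa\le3$, so $n^{-1/2}=o(\rho_n)$. We use Model II for the jumps $x=(s,u)$ of $L$, whose intensity is $ds\,\nu(du)$. We suppress the auxiliary marks. Adding the point $x$ adds $ug(t-s)$ to $X_t$.

**Preliminary bounds.** Put
$$m_t(x)=\min(1,|ug(t-s)|),\qquad A_x=\frac1{\sqrt n}\sum_tm_t(x),\qquad A_{xy}=\frac1{\sqrt n}\sum_tm_t(x)m_t(y).$$
Then $|D_xS_n|\le CA_x$, $|D_yD_xS_n|\le CA_{xy}$, and $A_{xy}\le A_x$. Apply Lemma 11 on the strips $\Omega_k=(k-1,k]\times\mathbb R$. It gives
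$$\int A^2d\lambda\le C,\qquad\int\psi(A)\,d\lambda\le C\rho_n,\qquad\int A_xA_{xy}\,\lambda(dx)\le\frac{CA_y}{\sqrt n}. \tag{5.5}$$
The last bound uses $\int A\,m_t\,d\lambda\le n^{-1/2}\sum_k\|N_k\|_2\|m_{t,k}\|_2\le Cn^{-1/2}$.

By (2.2) and Jensen's inequality,
$$\int(ED_xS_n)^2\lambda(dx)\le\sigma_n^2\le C.$$
For $f=\cos$, symmetry gives $\bar f(y)=-(1-\cos y)E\cos X_0\le0$, where $E\cos X_0>0$. All terms of $ED_xS_n=n^{-1/2}\sum_t\bar f(ug(t-s))$ then have the same sign. Hence
$$\sigma_n^2\ge\iint\bar f(ug(s))^2\,\nu(du)\,ds>0.$$
This proves the assertion about $\sigma_n$ in (ii). Also $J_\pm<0$ for $f=\cos$, so (ii) follows from (i) unless $\kappa=3$.

**An expansion.** Let $F=(S_n-ES_n)/\sigma_n$ and
$$d_x=ED_xF=\frac1{\sigma_n\sqrt n}\sum_t\bar f(ug(t-s)).$$
Fix a Schwartz function $h$, and put $\mathcal R(w,d)=h(w+d)-h(w)-h'(w)d$. With $Z$ standard normal, we claim that
$$E[Fh(F)-h'(F)]=\int d_x\,E\mathcal R(Z,d_x)\,\lambda(dx)+o(\rho_n). \tag{5.6}$$

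Write $\Gamma=\Gamma_{\mathbb X}$ and $\Pi_x=\Pi_x^{\mathbb X}$. By (2.2), the left side of (5.6) equals
$$\operatorname{Cov}(h'(F),\Gamma)+\int E\big[\mathcal R(F,D_xF)\,\Pi_xD_xF\big]\lambda(dx).$$
By (5.5), $\Gamma$ is bounded and $|D_y\Gamma|\le Cn^{-1/2}A_y$. So the covariance is $O(n^{-1/2})$, again by (2.2).

In the integral, we first replace $D_xF$ and $\Pi_xD_xF$ by $d_x$. By (2.2) and (5.5), $\operatorname{Var}(D_xF)\le Cn^{-1/2}A_x$. Also $|\mathcal R|\le C|d|\min(1,|d|)$ and $|\partial_d\mathcal R|\le C\min(1,|d|)$. The replacement therefore costs at most
$$Cn^{-1/4}\int A^{3/2}\min(1,A)\,d\lambda\le Cn^{-1/4}\Big(\int A^2d\lambda\int\psi(A)\,d\lambda\Big)^{1/2}\le Cn^{-1/4}\rho_n^{1/2}=o(\rho_n).$$

Next we replace $F$ by $Z$. The function $w\mapsto\mathcal R(w,d)$ has total variation at most $C|d|\min(1,|d|)$. By part (a), this replacement costs at most $Cd_K(F)\int\psi(A)\,d\lambda=O(\rho_n^2)$. This proves (5.6).

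**Two test functions.** The function $wh(w)-h'(w)$ is Lipschitz, has bounded variation, and has Gaussian mean zero. So the left side of (5.6) has absolute value at most $C\min\{d_K(F),d_W(F)\}$. It remains to show that the integral in (5.6) has absolute value at least $c\rho_n$.

In case (i), take $h(w)=we^{-w^2/2}$. Then
$$-d\,E\mathcal R(Z,d)=2^{-3/2}d^2\big(1-e^{-d^2/4}\big)\ge c\min(1,d^4). \tag{5.7}$$
In case (ii) with $\kappa=3$, take $h(w)=e^{-w^2/2}$. Here every $d_x$ is nonpositive, and for $d\le0$,
$$d\,E\mathcal R(Z,d)=2^{-1/2}|d|\big(1-e^{-d^2/4}\big)\ge c\min(1,|d|^3). \tag{5.8}$$
In both cases the integrand has constant sign, so we may restrict the domain of integration.

Choose a sign with $J_\pm\ne0$, and write $u=\pm R^\alpha$. In the variable $R$, the measure $\nu$ has density $cR^{-1-\kappa}$. Uniformly in $0\le s\le n/2$ and $n^{1/4}\le R\le n^{1/2}$,
$$\frac1R\sum_t\bar f\big(\pm R^\alpha g(t-s)\big)\longrightarrow J_\pm.$$
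To see this, view the left side as a Riemann sum in $y=(t-s)/R$. Its mesh tends to zero and its range exhausts $(0,\infty)$. We have $R^\alpha g(Ry)\to c_0y^{-\alpha}$ locally uniformly on $(0,\infty)$. The summands are bounded by $C\min(1,y^{-\alpha})$, and $\alpha>2/\beta>1$.

Hence $|d_x|\ge cR/\sqrt n$ on this region for large $n$. In case (i), (5.7) gives the lower bound
$$cn\int_{\sqrt n/2}^{\sqrt n}R^{-1-\kappa}\,dR\ge c'n^{1-\kappa/2}.$$
For $\kappa=3$, (5.8) gives the lower bound
$$cn\int_{n^{1/4}}^{n^{1/2}}\Big(\frac R{\sqrt n}\Big)^3R^{-4}\,dR\ge c'n^{-1/2}\log n.$$
Both equal $c'\rho_n$, which completes the proof. ∎
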